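\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dup}{\mathrm{d}}
\newcommand{\Int}{\int\limits}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Complex}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\sln}[1]{\mathfrak{sl}_{#1}}

\begin{document}

\title{An elementary proof of the $\sln{3}$ Selberg integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Warnaar obtained his $\sln{3}$ Selberg integral as the classical limit of
a Cauchy-type identity for Macdonald polynomials. We give a short proof
that uses neither symmetric functions nor $q$-series. Cauchy's theorem in
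one variable replaces the sine-weighted integration chain by a single
domain with a positive integrand. The resulting integral satisfies a
first-order recurrence, which follows from Anderson's change of variables.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\beta,\gamma>0$, Selberg's formula \cite{Selberg44,FW08} reads
\begin{align}\label{Selberg}
S_n(\alpha,\beta)&:=\Int_{0<t_1<\dots<t_n<1}
\prod_{i=1}^n t_i^{\alpha-1}(1-t_i)^{\beta-1}
\prod_{1\leq i<j\leq n}\abs{t_i-t_j}^{2\gamma}\,\dup t \\
&\phantom{:}=\prod_{i=0}^{n-1}
\frac{\Gamma(\alpha+i\gamma)\Gamma(\beta+i\gamma)\Gamma((i+1)\gamma)}
{\Gamma(\alpha+\beta+(i+n-1)\gamma)\Gamma(\gamma)}. \notag
\end{align}
It is the $\sln{2}$ case of a conjecture of Mukhin and Varchenko
\cite{MV00}, which predicts gamma-function evaluations for certain
integrals having one set of variables for each simple root of a simple Lie
algebra. Tarasov and Varchenko \cite{TV03} found such an evaluation for
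$\sln{3}$, and Warnaar \cite{W09} extended it to $\sln{n}$.
In \cite[Theorem~1.3]{W10} Warnaar discovered a second $\sln{3}$ integral,
in which the two simple roots play equal roles. We state it with $(n,m)$
in place of his $(k_1,k_2)$.

\begin{theorem}[Warnaar]\label{thmsl3}
Let $n,m$ be nonnegative integers. Let
$\alpha_1,\alpha_2,\beta_1,\beta_2\in\Complex$ have positive real parts,
and let $\gamma\in\Complex$ with $\abs{\gamma}$ sufficiently small.
Suppose that
\begin{equation}\label{balance}
\beta_1+\beta_2=\gamma+1
\end{equation}
and
\begin{equation}\label{generic}
\beta_1+(i-m-1)\gamma\notin\Z\quad\text{for $1\leq i\leq\min\{n,m\}$}.
\end{equation}
Then, with $C^{n,m}_{\beta,\gamma}[0,1]$ the chain \eqref{chain},
\begin{align}\label{sl3}
\Int_{C^{n,m}_{\beta_1,\gamma}[0,1]}
&\prod_{i=1}^n t_i^{\alpha_1-1}(1-t_i)^{\beta_1-1}
\prod_{j=1}^m s_j^{\alpha_2-1}(1-s_j)^{\beta_2-1} \\[-2mm]
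&\times\prod_{1\leq i<j\leq n}\abs{t_i-t_j}^{2\gamma}
\prod_{1\leq i<j\leq m}\abs{s_i-s_j}^{2\gamma}
\prod_{i=1}^n\prod_{j=1}^m\abs{t_i-s_j}^{-\gamma}\,\dup t\,\dup s
\notag\\[1mm]
&\quad=\prod_{i=0}^{n-1}
\frac{\Gamma(\alpha_1+i\gamma)\Gamma(\beta_1+(i-m)\gamma)\Gamma((i+1)\gamma)}
{\Gamma(\alpha_1+\beta_1+(i+n-m-1)\gamma)\Gamma(\gamma)} \notag\\
&\qquad\times\prod_{j=0}^{m-1}
\frac{\Gamma(\alpha_2+j\gamma)\Gamma(\beta_2+j\gamma)\Gamma((j+1)\gamma)}
{\Gamma(\alpha_2+\beta_2+(j+m-n-1)\gamma)\Gamma(\gamma)} \notag\\
&\qquad\times\prod_{i=0}^{n-1}
\frac{\Gamma(\alpha_1+\alpha_2+(i-1)\gamma)}
{\Gamma(\alpha_1+\alpha_2+(i+m-1)\gamma)}. \notag
\end{align}
\end{theorem}

We will see that
\begin{equation}\label{small}
(n+m)^2\abs{\gamma}<\rho:=
\min\{1,\Re\alpha_1,\Re\alpha_2,\Re\beta_1,\Re\beta_2\}
\end{equation}
is small enough. In fact we prove \eqref{sl3}, subject to \eqref{balance}
and \eqref{generic}, throughout the interior of the set of parameters for
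which the integrand is absolutely integrable on the unit cube.

The proof in \cite{W10} rests on a Cauchy-type identity for Macdonald
polynomials. That identity is derived from a generalised evaluation
symmetry, the $q$-binomial theorem for Macdonald polynomials and a
complementation formula for $q,t$-Littlewood--Richardson coefficients.
It is then rewritten as a $q$-integral, and the chain appears as
$q\to1^-$. The higher-rank extensions of Albion, Rains and Warnaar
\cite{ARW21} are also obtained from Cauchy-type identities for Macdonald
polynomials.

The purpose of this paper is to prove Theorem~\ref{thmsl3} by calculus
alone. There are two steps.
\begin{enumerate}
\item Up to a ratio of sines, integrating over the chain is the same as
integrating over $t_i<0<s_j<1$ (Lemma~\ref{lemchain}). There the two sets
of variables never meet, and the integrand is positive.
\item Under \eqref{balance} this positive integral satisfies a first-order
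recurrence that lowers $n$ (Proposition~\ref{propK}).
\end{enumerate}
The only facts assumed are Euler's gamma integral and reflection formula,
the Cauchy determinant and basic complex analysis. Even \eqref{Selberg} is
recovered on the way.

Both steps have antecedents. Moving variables one at a time between
intervals is a device of Dotsenko and Fateev \cite{DF85}. The second step
follows Anderson's proof \cite{Anderson91} of \eqref{Selberg}, and uses
integrals due to Dixon \cite{Dixon05}. Closest to it is the work of Fateev
and Litvinov \cite{FL07,FL09} on Toda field theory. They evaluate Coulomb
integrals over $\Complex^k$ recursively using a complex analogue of Dixon's
transformation, and our proof of the recurrence adapts their sequence of
operations to real integrals. They also treat a different $\sln{3}$
Selberg-type integral recursively in \cite{FL12}. What appears to be new
here is that Warnaar's chain reduces to one domain, on which a real
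recursion closes with no phases to keep track of. We do not reprove the
Macdonald polynomial identities of \cite{W10}, nor the version of
\eqref{sl3} with Jack polynomials in the integrand.

\section{A double Selberg integral}

\subsection{Definitions and notation}

For finite real sequences $x=(x_i)$ and $y=(y_j)$ we write
\[
\Delta(x)=\prod_{i<j}\abs{x_i-x_j},\qquad
\Delta(x,y)=\prod_{i,j}\abs{x_i-y_j},\qquad
\Pi(x,y)=\prod_{i,j}(1-x_iy_j),
\]
as well as
\[
\abs{x}=\prod_i\abs{x_i}\quad\text{and}\quad\abs{1-x}=\prod_i\abs{1-x_i}.
\]
Let $\Sigma_n=\{x\in\Real^n:0<x_1<\dots<x_n<1\}$.
If $X=(X_0,\dots,X_n)$ and $\xi=(\xi_1,\dots,\xi_n)$, then $\xi\prec X$
stands for the interlacing condition
\[
X_0<\xi_1<X_1<\dots<\xi_n<X_n.
\]
An empty product is $1$, and a zero-dimensional integral equals its
integrand. All integrands in this section are positive, so the order of
integration may be changed freely.

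\subsection{The Dixon--Anderson integral}

Given nodes $X_0<\dots<X_n$ and positive exponents $p_0,\dots,p_n$ with sum
$\kappa$, define a measure on $\{\xi:\xi\prec X\}$ by
\[
\dup\mu_{X,p}(\xi)=\frac{\Gamma(\kappa)}{\prod_k\Gamma(p_k)}\,
\frac{\Delta(\xi)\prod_{i,k}\abs{\xi_i-X_k}^{p_k-1}}
{\prod_{k<l}(X_l-X_k)^{p_k+p_l-1}}\,\dup\xi.
\]

\begin{lemma}\label{lemDA}
\textup{(i)} The measure $\mu_{X,p}$ has total mass $1$.

\textup{(ii)} If $X_0>0$, then
$\int\abs{\xi}^{-\kappa}\,\dup\mu_{X,p}(\xi)=\prod_k X_k^{p_k-\kappa}$.

\textup{(iii)} Let $Y_0<\dots<Y_m$ satisfy $X_kY_l<1$ for all $k,l$, and
let $q_0,\dots,q_m>0$ also have sum $\kappa$. Then
\[
\int\prod_{l=0}^m\biggl(\frac{\prod_k(1-X_kY_l)}
{\prod_i(1-\xi_iY_l)}\biggr)^{q_l}\dup\mu_{X,p}(\xi)
=\int\prod_{k=0}^n\biggl(\frac{\prod_l(1-X_kY_l)}
{\prod_j(1-X_k\eta_j)}\biggr)^{p_k}\dup\mu_{Y,q}(\eta).
\]
\end{lemma}

Part (i) is the Dixon--Anderson integral \cite{Dixon05,Anderson91} and (ii)
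is a projective image of it. Part (iii) is a form of Dixon's transformation
\cite{Dixon05}, see also \cite{Rains10}. The proof below combines
Anderson's change of variables with the symmetry of Carlson's double
Dirichlet averages \cite{Carlson71}.

\begin{proof}
Define $w=(w_0,\dots,w_n)$ by the partial fraction expansion
\begin{equation}\label{pf}
\frac{\prod_i(z-\xi_i)}{\prod_k(z-X_k)}=\sum_{k=0}^n\frac{w_k}{z-X_k},
\qquad
w_k=\frac{\prod_i(X_k-\xi_i)}{\prod_{l\neq k}(X_k-X_l)}.
\end{equation}
Then $\sum_k w_k=1$, and $w_k>0$ for all $k$ if $\xi\prec X$. Conversely,
if all $w_k$ are positive, the sum in \eqref{pf} has exactly one zero
between any two consecutive nodes. Hence $\xi\mapsto w$ is a bijection onto
the open simplex. Since $\partial w_k/\partial\xi_i=w_k/(\xi_i-X_k)$, the
Cauchy determinant gives
$\dup w_1\cdots\dup w_n=\Delta(\xi)\Delta(X)^{-1}\dup\xi$.
It follows that $\mu_{X,p}$ is carried to the Dirichlet measure
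\[
\Gamma(\kappa)\prod_{k=0}^n\frac{w_k^{p_k-1}}{\Gamma(p_k)}\,
\dup w_1\cdots\dup w_n .
\]
Denote integration against this measure by $\E_w$. For $h_0,\dots,h_n>0$,
\begin{equation}\label{Dirichlet}
\E_w\Bigl(\sum_k h_kw_k\Bigr)^{-\kappa}=\prod_k h_k^{-p_k},
\end{equation}
as is seen by putting $r_k=\tau w_k$ in the product of the gamma integrals
$\int_0^\infty r_k^{p_k-1}e^{-h_kr_k}\dup r_k$ and integrating over $\tau$.

Taking $h_k=1$ proves (i). Taking $h_k=1/X_k$ proves (ii), because
\eqref{pf} at $z=0$ says that $\sum_k w_k/X_k=\abs{\xi}/\abs{X}$.
For (iii), replace $z$ by $1/z$ in \eqref{pf} to get
\[
\frac{\prod_i(1-\xi_iz)}{\prod_k(1-X_kz)}=\sum_k\frac{w_k}{1-X_kz}.
\]
Let $\E_{w'}$ refer to the Dirichlet measure with exponents $q$.
By \eqref{Dirichlet}, the left-hand side of (iii) equals
\[
\E_w\prod_l\Bigl(\sum_k\frac{w_k}{1-X_kY_l}\Bigr)^{-q_l}
=\E_w\E_{w'}\Bigl(\sum_{k,l}\frac{w_kw'_l}{1-X_kY_l}\Bigr)^{-\kappa}.
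\]
The last expression is symmetric in $(X,p)$ and $(Y,q)$.
\end{proof}

\subsection{Evaluation of the double integral}

Fix $\gamma>0$ and set
\begin{multline*}
K_{n,m}(a,b;c,d)=\Int_{\Sigma_n\times\Sigma_m}
\abs{u}^{a-1}\abs{1-u}^{b-1}\abs{v}^{c-1}\abs{1-v}^{d-1} \\[-2mm]
\times\Delta(u)^{2\gamma}\Delta(v)^{2\gamma}\,\Pi(u,v)^{-\gamma}\,
\dup u\,\dup v.
\end{multline*}

\begin{proposition}\label{propK}
Let $a,b,d>0$, $b+d>\gamma$ and $c>n\gamma$, and suppose that
\begin{equation}\label{balanceK}
c=a+b+(2n-m-1)\gamma.
\end{equation}
Then
\begin{align}\label{K}
K_{n,m}(a,b;c,d)&=\prod_{i=0}^{n-1}
\frac{\Gamma(a+i\gamma)\Gamma(b+i\gamma)\Gamma((i+1)\gamma)}
{\Gamma(c+(m-i-1)\gamma)\Gamma(\gamma)}\cdot
\frac{\Gamma(b+d+(i-1)\gamma)}{\Gamma(b+d+(i+m-1)\gamma)} \\
&\quad\times\prod_{j=0}^{m-1}
\frac{\Gamma(c+j\gamma)\Gamma(d+j\gamma)\Gamma((j+1)\gamma)}
{\Gamma(c+d+(j+m-n-1)\gamma)\Gamma(\gamma)}. \notag
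\end{align}
\end{proposition}

\begin{proof}
For $n\geq1$ we claim that
\begin{multline}\label{rec}
K_{n,m}(a,b;c,d)=
\frac{\Gamma(a+(n-1)\gamma)\Gamma(b)\Gamma(n\gamma)}
{\Gamma(c-\gamma)\Gamma(\gamma)}\cdot
\frac{\Gamma(b+d-\gamma)}{\Gamma(b+d+(m-1)\gamma)} \\
\times K_{n-1,m}(a,b+\gamma;c-\gamma,d).
\end{multline}
Each part of Lemma~\ref{lemDA} is used once.

First, part (ii) with nodes $u$ and all exponents equal to $\gamma$ gives
\[
\Delta(u)^{2\gamma-1}=\frac{\Gamma(n\gamma)}{\Gamma(\gamma)^n}\,
\abs{u}^{(n-1)\gamma}
\Int_{x\prec u}\abs{x}^{-n\gamma}\Delta(x)\Delta(u,x)^{\gamma-1}\,\dup x.
\]
We insert this in $K_{n,m}$. The conditions $u\in\Sigma_n$, $x\prec u$ are
equivalent to $x\in\Sigma_{n-1}$, $u\prec(0,x,1)$, so that
\begin{multline}\label{step1}
K_{n,m}(a,b;c,d)=\frac{\Gamma(n\gamma)}{\Gamma(\gamma)^n}
\Int_{\Sigma_{n-1}\times\Sigma_m}\abs{x}^{-n\gamma}\Delta(x) \\[-2mm]
\times\abs{v}^{c-1}\abs{1-v}^{d-1}\Delta(v)^{2\gamma}\,U(x,v)\,
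\dup x\,\dup v,
\end{multline}
where
\[
U(x,v)=\Int_{u\prec(0,x,1)}\abs{u}^{a+(n-1)\gamma-1}\abs{1-u}^{b-1}
\Delta(u)\Delta(u,x)^{\gamma-1}\Pi(u,v)^{-\gamma}\,\dup u.
\]

Second, we apply part (iii) with
\begin{align*}
X&=(0,x,1), & p&=(a+(n-1)\gamma,\gamma,\dots,\gamma,b),\\
Y&=(0,v), & q&=(c-\gamma,\gamma,\dots,\gamma).
\end{align*}
The requirement that $p$ and $q$ have the same sum is exactly
\eqref{balanceK}. A factor $\Pi(x,v)^{\gamma}$ cancels from the two sides,
leaving
\begin{multline*}
U(x,v)=\frac{\Gamma(a+(n-1)\gamma)\Gamma(b)}
{\Gamma(c-\gamma)\Gamma(\gamma)^{m-n+1}}\cdot
\frac{\abs{x}^{a+n\gamma-1}\abs{1-x}^{b+\gamma-1}\Delta(x)^{2\gamma-1}
\abs{1-v}^{b-\gamma}}{\abs{v}^{c-1}\Delta(v)^{2\gamma-1}} \\
\times\Int_{y\prec(0,v)}\abs{y}^{c-\gamma-1}\abs{1-y}^{-b}
\Delta(y)\Delta(v,y)^{\gamma-1}\Pi(x,y)^{-\gamma}\,\dup y.
\end{multline*}

Third, we substitute this in \eqref{step1}. The power of $\abs{v}$
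disappears and $\Delta(v)$ is left with exponent $1$. The conditions
$v\in\Sigma_m$, $y\prec(0,v)$ are equivalent to $y\in\Sigma_m$,
$v\prec(y,1)$. The integral over $v$ is therefore given by part (i), with
nodes $(y,1)$ and exponents $(\gamma,\dots,\gamma,b+d-\gamma)$:
\begin{multline*}
\Int_{v\prec(y,1)}\abs{1-v}^{b+d-\gamma-1}\Delta(v)
\Delta(v,y)^{\gamma-1}\,\dup v \\[-2mm]
=\frac{\Gamma(\gamma)^m\,\Gamma(b+d-\gamma)}{\Gamma(b+d+(m-1)\gamma)}\,
\abs{1-y}^{b+d-1}\Delta(y)^{2\gamma-1}.
\end{multline*}
What remains is the integral over $\Sigma_{n-1}\times\Sigma_m$ of
\[
\abs{x}^{a-1}\abs{1-x}^{b+\gamma-1}\abs{y}^{c-\gamma-1}\abs{1-y}^{d-1}
\Delta(x)^{2\gamma}\Delta(y)^{2\gamma}\,\Pi(x,y)^{-\gamma},
\]
and collecting the gamma functions yields \eqref{rec}.

The hypotheses of the proposition are preserved by
$(n,b,c)\mapsto(n-1,b+\gamma,c-\gamma)$. We may thus iterate \eqref{rec}
to find
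\begin{multline*}
K_{n,m}(a,b;c,d)=S_m(c-n\gamma,d) \\ \times\prod_{i=0}^{n-1}
\frac{\Gamma(a+i\gamma)\Gamma(b+i\gamma)\Gamma((i+1)\gamma)}
{\Gamma(c-(i+1)\gamma)\Gamma(\gamma)}\cdot
\frac{\Gamma(b+d+(i-1)\gamma)}{\Gamma(b+d+(i+m-1)\gamma)}.
\end{multline*}
For $m=0$ (and any $d>\gamma$) this is Selberg's formula \eqref{Selberg}.
For general $m$ we evaluate $S_m$ by \eqref{Selberg} and use
\[
\frac{\prod_{j=0}^{m-1}\Gamma(c+(j-n)\gamma)}
{\prod_{i=0}^{n-1}\Gamma(c-(i+1)\gamma)}
=\frac{\prod_{j=0}^{m-1}\Gamma(c+j\gamma)}
{\prod_{i=0}^{n-1}\Gamma(c+(m-i-1)\gamma)}.
\]
(After cross-multiplying, both sides are
$\prod_{l=-n}^{m-1}\Gamma(c+l\gamma)$.) This gives \eqref{K}.
\end{proof}

\section{The $\sln{3}$ Selberg integral}

From now on $\sigma(x)=\sin\pi x$. For $t\in\Real^n$ and $s\in\Sigma_m$ let
\[
F(t,s)=\abs{t}^{\alpha_1-1}\abs{1-t}^{\beta_1-1}
\abs{s}^{\alpha_2-1}\abs{1-s}^{\beta_2-1}
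\Delta(t)^{2\gamma}\Delta(s)^{2\gamma}\Delta(t,s)^{-\gamma}.
\]
On $\Sigma_n\times\Sigma_m$ this is the integrand of \eqref{sl3}.

\subsection{The integration chain $C^{n,m}_{\beta,\gamma}[0,1]$}

For integers $0\leq\nu_1\leq\dots\leq\nu_n\leq m$, let $I_\nu$ be the part
of $\Sigma_n\times\Sigma_m$ where, for each $i$, exactly $\nu_i$ of the
$s_j$ lie below $t_i$. The chain of \cite[Section~3.1]{W10} is
\begin{equation}\label{chain}
C^{n,m}_{\beta,\gamma}[0,1]=\sum_{\nu}\biggl(\,\prod_{i=1}^n
\frac{\sigma(\beta+(\nu_i-m+n-i)\gamma)}{\sigma(\beta+(n-m-i)\gamma)}
\biggr)I_\nu .
\end{equation}
The denominators are $\sigma(\beta+l\gamma)$ for $-m\leq l\leq n-m-1$.
Those with $l\geq0$, which occur only if $n>m$, are understood to be
cancelled against numerators. This is possible because the sequence
$\nu_i-m+n-i$ starts at a value $\geq n-m-1$, ends at a value $\leq0$ and
never drops by more than $1$. Hence, for $\beta=\beta_1$, the weights are
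holomorphic wherever \eqref{generic} holds.

As $F$ is symmetric in $t$, we may list the $t_i$ in decreasing order.
Fix $s\in\Sigma_m$, and for $1>t_1>\dots>t_k>0$ put
\[
W(t_1,\dots,t_k)=\prod_{i=1}^k\sigma\bigl(\theta(t_i)+(i-1)\gamma\bigr),
\qquad \theta(z)=\beta_1-\gamma\,\#\{j:s_j>z\}.
\]
Then \eqref{chain} says that
\begin{equation}\label{chainW}
\Int_{C^{n,m}_{\beta_1,\gamma}[0,1]}\!\!F\,\dup t\,\dup s
=\prod_{i=0}^{n-1}\frac{1}{\sigma(\beta_1+(i-m)\gamma)}
\Int_{\Sigma_m}\;\Int_{1>t_1>\dots>t_n>0}\!\!W(t)F\,\dup t\,\dup s.
\end{equation}

The next lemma removes the weight $W$. It does not require \eqref{balance}.

\begin{lemma}\label{lemchain}
Let all parameters be real, with $\alpha_1,\beta_1,\gamma>0$ and
$\alpha_1+\beta_1+2n\gamma<1$. Then, for every $s\in\Sigma_m$,
\[
\Int_{1>t_1>\dots>t_n>0}\!\!W(t)F\,\dup t
=\prod_{i=0}^{n-1}\sigma\bigl(\alpha_1+\beta_1+(i+n-m-1)\gamma\bigr)
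\Int_{0>t_1>\dots>t_n}\!\!F\,\dup t.
\]
\end{lemma}

\begin{proof}
We may assume $n\geq1$, so that $n\gamma<1/2$. Since
$\abs{t_i-t_j}\leq(1+\abs{t_i})(1+\abs{t_j})$, the function $F(\cdot,s)$ is
bounded by a product of integrable functions of one variable. All integrals
below thus converge absolutely. For $0\leq k\leq n$ let
\[
D_k=\{t:1>t_1>\dots>t_k>0>t_{k+1}>\dots>t_n\},\qquad
J_k=\Int_{D_k}W(t_1,\dots,t_k)F\,\dup t.
\]
We must compare $J_n$ with $J_0$.

Let $1\leq k\leq n$, fix
$1>\tau_1>\dots>\tau_{k-1}>0>\tau_k>\dots>\tau_{n-1}$, all different from
the $s_j$, and consider
\[
g(z)=z^{\alpha_1-1}(z-1)^{\beta_1-1}\prod_{j=1}^m(z-s_j)^{-\gamma}
\prod_{i=1}^{n-1}(z-\tau_i)^{2\gamma}
\]
in the upper half-plane, with principal branches. Each exponent exceeds
$-1$ and their sum is less than $-1$. By Cauchy's theorem the boundary
values of $g$ therefore satisfy $\int_{\Real}g(z)\,\dup z=0$.
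At a real point $z$, the argument of $g$ is $\pi$ times the sum of the
exponents of the branch points to the right of $z$. In particular $g$ is
real for $z>1$. With $N(z)=\#\{i:\tau_i>z\}$ and
$A=\alpha_1+\beta_1-m\gamma$, the vanishing of $\int_{\Real}\Im g$ reads
\[
\int_0^1\sigma\bigl(\theta(z)+2\gamma N(z)\bigr)\abs{g(z)}\,\dup z
=\int_{-\infty}^0\sigma\bigl(A+2\gamma N(z)\bigr)\abs{g(z)}\,\dup z.
\]

Multiply this by $W(\tau_1,\dots,\tau_{k-1})$ and by the factor,
independent of $z$, that turns $\abs{g(z)}$ into $F((z,\tau),s)$.
Then integrate over $\tau$, and let $t$ be the decreasing rearrangement of
$(z,\tau)$. If $z$ lands in position $l$ then $N(z)=l-1$. Hence
\begin{multline}\label{move}
\Int_{D_k}\sum_{l=1}^k\sigma\bigl(\theta(t_l)+2(l-1)\gamma\bigr)
W(t_1,\dots,\widehat{t_l},\dots,t_k)\,F\,\dup t \\[-2mm]
=J_{k-1}\sum_{l=k}^n\sigma\bigl(A+2(l-1)\gamma\bigr),
\end{multline}
where the hat marks an omitted variable.

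The sum on the right is
$\sigma((n-k+1)\gamma)\,\sigma(A+(n+k-2)\gamma)/\sigma(\gamma)$.
Call the sum on the left $T_k$. We claim that
\begin{equation}\label{T}
T_k=\frac{\sigma(k\gamma)}{\sigma(\gamma)}\,W(t_1,\dots,t_k).
\end{equation}
This is clear for $k=1$. For $k>1$ put $\phi=\theta(t_k)+(k-1)\gamma$.
Splitting off the term $l=k$ gives
\[
T_k=\sigma(\phi-\gamma)\,T_{k-1}
+\sigma(\phi+(k-1)\gamma)\,W(t_1,\dots,t_{k-1}),
\]
so that \eqref{T} follows by induction from the identity
\[
\sigma((k-1)\gamma)\,\sigma(\phi-\gamma)
+\sigma(\gamma)\,\sigma(\phi+(k-1)\gamma)=\sigma(k\gamma)\,\sigma(\phi).
\]

Equation \eqref{move} has now become
\[
J_k=\frac{\sigma((n-k+1)\gamma)}{\sigma(k\gamma)}\,
\sigma\bigl(A+(n+k-2)\gamma\bigr)\,J_{k-1}.
\]
Apply this for $k=1,\dots,n$. The product of the $n$ fractions is $1$, and
the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmsl3}}

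We use \eqref{balance} to eliminate $\beta_2$, and begin by reducing to
real parameters. Let $\Omega$ be the interior of the set of
$(\alpha_1,\alpha_2,\beta_1,\gamma)\in\Complex^4$ for which $F$ is
absolutely integrable on $\Sigma_n\times\Sigma_m$.

The set $\Omega$ contains all points satisfying \eqref{small}. Indeed,
write $x=(t,s)$ and $k=n+m$. Then
\[
\abs{F}\leq\prod_{i=1}^k\bigl(x_i(1-x_i)\bigr)^{\rho-1}\cdot
\Bigl(1+\sum_{1\leq i<j\leq k}\abs{x_i-x_j}^{-k^2\abs{\gamma}}\Bigr),
\]
and each term on the right is integrable when $k^2\abs{\gamma}<\rho\leq1$.

Next, $\log\abs{F}$ is an affine function of the real parts of the
parameters. On the convex hull of finitely many parameter values,
$\abs{F}$ is therefore bounded by the sum of its values at those points.
It follows that $\Omega$ is convex and that each $\int_{I_\nu}F$ is
holomorphic on $\Omega$. Both sides of \eqref{sl3} are thus meromorphic on
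the connected set $\Omega$, the left-hand side being holomorphic where
\eqref{generic} holds. So it suffices to prove \eqref{sl3} on a nonempty
open subset of $\Omega\cap\Real^4$. We take
\[
\tfrac14<\alpha_1,\alpha_2,\beta_1<\tfrac13
\quad\text{and}\quad 0<\gamma<\gamma_0,
\]
with $\gamma_0=\gamma_0(n,m)$ small.

By \eqref{chainW} and Lemma~\ref{lemchain}, the left-hand side of
\eqref{sl3} equals
\begin{equation}\label{reduced}
\prod_{i=0}^{n-1}
\frac{\sigma(\alpha_1+\beta_1+(i+n-m-1)\gamma)}{\sigma(\beta_1+(i-m)\gamma)}
\Int_{\Sigma_m}\;\Int_{0>t_1>\dots>t_n}\!\!F\,\dup t\,\dup s.
\end{equation}
Substitute $t_i=1-1/u_i$ and $s_j=1-v_j$, so that
\[
\abs{t_i}=\frac{1-u_i}{u_i},\quad
t_i-t_j=\frac{u_i-u_j}{u_iu_j},\quad
s_j-t_i=\frac{1-u_iv_j}{u_i},\quad
\dup t_i=\frac{\dup u_i}{u_i^2}.
\]
The double integral in \eqref{reduced} turns into $K_{n,m}(a,b;c,d)$ with
\[
a=1-\alpha_1-\beta_1+(m-2n+2)\gamma,\qquad
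b=\alpha_1,\qquad c=\beta_2,\qquad d=\alpha_2.
\]
For these values \eqref{balanceK} is the same as \eqref{balance}, and the
inequalities in Proposition~\ref{propK} hold since $\gamma$ is small.
Hence the double integral is given by \eqref{K}. Finally,
\begin{align*}
a+(n-1-i)\gamma&=1-\bigl(\alpha_1+\beta_1+(i+n-m-1)\gamma\bigr),\\
c+(m-i-1)\gamma&=1-\bigl(\beta_1+(i-m)\gamma\bigr),
\end{align*}
so the reflection formula $\sigma(x)\Gamma(1-x)=\pi/\Gamma(x)$ yields
\begin{multline*}
\prod_{i=0}^{n-1}
\frac{\sigma(\alpha_1+\beta_1+(i+n-m-1)\gamma)\,\Gamma(a+i\gamma)}
{\sigma(\beta_1+(i-m)\gamma)\,\Gamma(c+(m-i-1)\gamma)} \\
=\prod_{i=0}^{n-1}\frac{\Gamma(\beta_1+(i-m)\gamma)}
{\Gamma(\alpha_1+\beta_1+(i+n-m-1)\gamma)}.
\end{multline*}
The remaining factors of \eqref{K} already agree with those of
\eqref{sl3}. \qed

\section{Kadell's integral}

Nothing above depends on this section. It records a shortcut to
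Proposition~\ref{propK} for readers who are willing to assume Kadell's
extension of \eqref{Selberg}.

Let $P_\la$ be the Jack polynomial with parameter $1/\gamma$, and let
$[z]_\la$ be the product of the rising factorials
$(z-(i-1)\gamma)_{\la_i}$. Write $\langle\,\cdot\,\rangle^n_{a,b}$ for the
average with respect to the integrand of $S_n(a,b)$. The Cauchy identity
\cite[Section~VI.10]{Macdonald95} and Kadell's integral \cite{Kadell97}
state that
\[
\Pi(u,v)^{-\gamma}=\sum_\la r_\la P_\la(u)P_\la(v)
\quad\text{and}\quad
\langle P_\la\rangle^n_{a,b}=P_\la(1^n)\,
\frac{[a+(n-1)\gamma]_\la}{[a+b+2(n-1)\gamma]_\la},
\]
where the constants $r_\la$ and the coefficients of $P_\la$ are
nonnegative. Condition \eqref{balanceK} says that
$a+b+2(n-1)\gamma=c+(m-1)\gamma$, so two factors cancel in
\[
\langle P_\la\rangle^n_{a,b}\,\langle P_\la\rangle^m_{c,d}
=P_\la(1^m)\,\langle P_\la\rangle^n_{a,\,b+d+(m-1)\gamma}.
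\]
Multiplying by $r_\la$ and summing over $\la$ gives
\[
\frac{K_{n,m}(a,b;c,d)}{S_n(a,b)\,S_m(c,d)}
=\bigl\langle\abs{1-u}^{-m\gamma}\bigr\rangle^n_{a,\,b+d+(m-1)\gamma}
=\frac{S_n(a,b+d-\gamma)}{S_n(a,b+d+(m-1)\gamma)},
\]
which by \eqref{Selberg} is equivalent to \eqref{K}.

\end{document}
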